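\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eg}{\mathsf{eg}}
\newcommand{\nog}{\mathsf{ng}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pyr}{\mathscr{P}}
\newcommand{\Twin}{\mathscr{T}}

\title{Computing surfaces in minor-closed graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Graph Minor Structure Theorem describes the graphs excluding a minor $H$ by means of surfaces in which $H$ does not embed.
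It does not say in which surface such a graph itself embeds, and finding the simplest one is \textsf{NP}-hard in general.
We determine, for $3$-connected graphs, in which minor-closed classes this hardness persists.

Two families of grid-like graphs decide the matter: the \textsl{apex grids}, and the \textsl{twin walls}, which are walls whose branch vertices have been doubled.
If a minor-closed class contains one of these families, then determining the Euler genus or the non-orientable genus of its $3$-connected members is \textsf{NP}-hard.
In particular, this holds for $K_5$-minor-free graphs of maximum degree eight.
In every other minor-closed class, both parameters of a $3$-connected $n$-vertex graph of Euler genus $g$ can be computed exactly in time $2^{\poly(\log(g+2))}n^{\Ocal(1)}$, and hence in quasi-polynomial time.
\end{abstract}

\noindent\textbf{Keywords:} Graph minor, Surface embedding, Euler genus, Flat wall, Complexity dichotomy.

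\section{Introduction}

The \emph{Euler genus} $\eg(G)$ of a graph $G$ is the least value of $2\mathsf{h}+\mathsf{c}$ for which $G$ embeds in the sphere with $\mathsf{h}$ handles and $\mathsf{c}$ crosscaps.
The \emph{non-orientable genus} $\nog(G)$ is the least such value with $\mathsf{h}=0$.
Neither parameter increases under taking minors.

Surfaces govern all minor-closed classes.
By the Graph Minor Structure Theorem of Robertson and Seymour \cite{RS03}, every $H$-minor-free graph is built by clique sums from graphs that embed, up to boundedly many apex vertices and vortices, in surfaces where $H$ does not embed.
Thilikos and Wiederrecht \cite{TW26} obtained these surfaces together with explicit bounds and identified the Dyck-grids as the minors that represent them.
Gorsky, Seweryn, and Wiederrecht \cite{GSW25} made the bounds polynomial.

Each of clique sums, apex vertices, and vortices can make the genus of an $H$-minor-free graph unbounded.
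So the theorem leaves open whether one can find the surface of the graph itself.
For a fixed surface, embeddability can be tested in linear time \cite{Moh99}, and the dependence on the Euler genus $g$ is $2^{\poly(g)}$ \cite{KMR08}.
Without a bound on $g$ the problem is hard \cite{Tho89}, and for orientable surfaces one excluded minor does not always help.
A graph is an \emph{apex graph} if it can be made planar by deleting a vertex.

\begin{proposition}[Mohar \cite{Moh01}]\label{prop:mohar}
Computing the orientable genus of apex graphs is \textsf{NP}-hard.
\end{proposition}

This raises the question we study here.
\textsl{Which minors have to be excluded before the Euler genus can be computed efficiently?}

\subsection{Our contribution}

The \emph{apex grid} $\Pyr_k$ is the $(k\times k)$-grid together with a vertex adjacent to all others.
To \emph{twin} a vertex $y$ is to add a new vertex $y'$ with the same neighbours as $y$.
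The \emph{twin wall} $\Twin_k$ is obtained from the elementary $k$-wall by subdividing every edge once and then twinning every vertex of degree three.

\begin{theorem}\label{thm:main}
Let $\mathcal{G}$ be a minor-closed class of graphs.
\begin{enumerate}
\item If $\mathcal{G}$ contains all apex grids or all twin walls, then it is \textsf{NP}-complete to decide, given a $3$-connected graph $G\in\mathcal{G}$ and an integer $g$, whether $\eg(G)\le g$. The same holds for $\nog(G)\le g$.
\item Otherwise there is an algorithm that, given a $3$-connected graph $G\in\mathcal{G}$ on $n$ vertices, computes $\eg(G)$ and $\nog(G)$ in time $2^{\poly(\log(\eg(G)+2))}\,n^{\Ocal(1)}$.
\end{enumerate}
\end{theorem}

Since $\eg(G)\le n^2$, the time in the second case is quasi-polynomial.
So the two families mark the exact limit of quasi-polynomial time, unless every problem in \textsf{NP} can be solved that fast.
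For a single excluded minor this reads as follows.

\begin{corollary}
If $H$ is both an apex graph and a minor of a twin wall, then the Euler genus of $3$-connected $H$-minor-free graphs can be computed in quasi-polynomial time.
For every other graph $H$ the problem is \textsf{NP}-hard.
\end{corollary}

Neither family can be omitted.
Twin walls are $K_5$-minor-free, while large apex grids are not.
Large twin walls contain two disjoint non-planar subgraphs, while apex graphs do not.
Theorem~\ref{thm:main} is modelled on the dichotomy for counting perfect matchings in \cite{TW24}, but the outcome is quite different.
There vortices are the only source of hardness.
Here they do not enter the criterion at all, and the hard instances arise from one apex vertex or from clique sums of planar graphs.

\paragraph{The ingredients.}
The lower bounds are proved in Section~\ref{sec:hard}.
As in Thomassen's work \cite{Tho89}, we build graphs for which it is hard to tell whether the bound given by Euler's formula is attained.
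For twin walls, an extremal embedding consists of two sheets lying over a plane graph and sewn together along some of its faces.
Since Proposition~\ref{prop:mohar} concerns orientable surfaces, we also give a proof for apex graphs.

The algorithm has three parts.
In Section~\ref{sec:tw} we compute both parameters on graphs of treewidth $k$ in time $2^{\Ocal(k^2\log k)}n^{\Ocal(1)}$, however large the genus.
A linear-time algorithm for bounded treewidth was announced by Kawarabayashi, Mohar, and Reed \cite{KMR08}, but we need an explicit dependence on $k$.
Our proof combines a surgery in the spirit of Archdeacon's work on amalgamations \cite{Arc86} with dynamic programming over flags, as used by Kociumaka and Pilipczuk \cite{KP19} for bounded genus.
In Section~\ref{sec:irr} we show that whatever lies $\Omega(\log g)$ layers deep in a plane part of a graph is irrelevant for its Euler genus $g$.
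The logarithmic depth is due to Houdaigoui and Kawarabayashi \cite{HK26}, who proved such a bound for nested contractible cycles in excluded minors for a surface.
We prove the variant that we need.
In Section~\ref{sec:patch} we show that, in the absence of our two families, every large wall contains such a plane part.

\paragraph{What is not proved.}
Theorem~\ref{thm:main} has three limitations.
First, we do not know whether the time in its second case can be made polynomial.
Second, it says nothing about the orientable genus.
Third, its algorithm needs $3$-connected input.
Walls with a copy of $K_{3,3}$ glued onto every edge exclude both families but have no large plane part, and we leave the classification for such graphs open.
The lower bounds apply, of course, to unrestricted input as well.

\section{Preliminaries}

Graphs are finite and simple, except that a few auxiliary edges in Section~\ref{sec:irr} may be parallel to existing ones.
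We refer to \cite{MT01} for the standard facts on embeddings below.

\paragraph{Embeddings.}
Every edge $e=uv$ has four \emph{flags} $(e,u,s)$ and $(e,v,s)$ with $s\in\{0,1\}$.
The pairs $\{(e,u,s),(e,v,s)\}$ are the two \emph{sides} of $e$, and the pairs $\{(e,u,0),(e,u,1)\}$ and $\{(e,v,0),(e,v,1)\}$ are its two \emph{ends}.
An \emph{embedding} $\Pi$ partitions the flags at each vertex $v$ into pairs, called \emph{corners}, so that the corners and ends at $v$ form a single cycle, the \emph{link} of $v$.
The cycles formed by corners and sides are the \emph{faces}.
If there are $f$ faces and $c$ components, then
\[\eg(\Pi)=2c-|V|+|E|-f,\]
where isolated vertices are ignored.
The embedding is \emph{minimum} if $\eg(\Pi)=\eg(G)$.

The \emph{flag graph} has the flags as vertices and the sides, ends, and corners as edges.
It is bipartite if and only if $\Pi$ is orientable.
A cycle $Q$ of $G$ is \emph{one-sided} if a closed walk in the flag graph that follows a side of each edge of $Q$, and the links in between, has odd length.
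Every non-orientable embedding has a one-sided cycle.
For a connected non-planar graph, $\nog(G)=\eg(G)$ if some minimum embedding is non-orientable, and $\nog(G)=\eg(G)+1$ otherwise.
We also use the following.
\begin{description}
\item[(E1)] Deleting an edge does not increase $\eg(\Pi)$. Inserting an edge in any prescribed position increases it by at most two.
\item[(E2)] A deletion or insertion that preserves $\eg(\Pi)$ also preserves whether $\Pi$ is orientable.
\item[(E3)] A \emph{switch} replaces two corners $\{p,q\},\{p',q'\}$ at the same vertex by $\{p,p'\},\{q,q'\}$. It changes the number of faces by at most one.
\end{description}

\paragraph{Walls.}
The \emph{elementary $m$-wall} is obtained from the $(m\times 2m)$-grid by deleting every second vertical edge in the usual brick pattern, and then the vertices of degree one.
An \emph{$m$-wall} $W$ is a subdivision of it.
It has $m$ horizontal paths, its \emph{rows}, and $m$ vertical paths, its \emph{columns}.
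For $m\ge3$ it is a subdivision of a $3$-connected planar graph.
The union of two rows and two columns contains a unique cycle, which we call a \emph{rectangle} of $W$.
The rows and columns of a \emph{subwall} are subpaths of rows and columns of $W$.
A \emph{$W$-path} is a path that meets $W$ exactly in its two endpoints and uses no edge of $W$.

\begin{proposition}[{\cite[Corollary 4.11]{TW26}}, after \cite{FLPSZ20}]\label{prop:wall}
Given an $n$-vertex graph and an integer $m$, one can find an $m$-wall or a tree-decomposition of width $\Ocal(m^{10})$ in time $2^{\poly(m)}n^{\Ocal(1)}$.
\end{proposition}

We need the Flat Wall Theorem only in the following form.
The last assertion is immediate from the definition of flatness.

\begin{proposition}[Flat Wall Theorem \cite{KTW18}]\label{prop:flat}
Let $G$ be $K_t$-minor-free, and let $W_0$ be a $49152t^{24}(40t^2+m)$-wall in $G$.
Then there are a set $A$ of at most $12288t^{24}$ vertices and an $m$-subwall $W$ of $W_0$ that is disjoint from $A$ and flat in $G-A$.
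In particular, if $Q$ is a $W$-path in $G-A$ with an endpoint off the perimeter of $W$, then $W\cup Q$ has no two disjoint paths joining diagonally opposite corners of $W$.
\end{proposition}

\begin{observation}\label{obs:universal}
Every apex graph is a minor of an apex grid.
If $G$ is obtained from a planar graph $B$ by twinning all vertices of an independent set $Y$ of vertices of degree three, then $G$ is $K_5$-minor-free and is a minor of a twin wall.
\end{observation}

\begin{proof}
The first statement holds because every planar graph is a minor of a grid.
The graph $G$ is a subgraph of a clique sum of a planar graph and copies of the planar graph $K_5-e$, so it has no $K_5$-minor.
Expand the vertices of $B$ outside $Y$ into trees to obtain a planar graph of maximum degree three.
A large wall contains a subdivision of this graph.
In the corresponding twin wall, keep the twins of the vertices that represent $Y$, and contract all edges of the subdivision that are not needed for $B$, keeping the three edges at each such vertex.
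\end{proof}

\section{Two families that make the genus hard}\label{sec:hard}

This section proves the first part of Theorem~\ref{thm:main}.
Both reductions pass through one covering problem for the faces of a plane graph.

\subsection{Mosaics}

\begin{definition}[Mosaic]
A \emph{mosaic} is a $2$-connected plane bipartite graph $B$, with a set $X$ of \emph{black} and a set $Y$ of \emph{white} vertices, that has no $4$-cycle, in which every $6$-cycle bounds exactly one face, and in which white vertices have degree two or three.
A face is \emph{long} if its length exceeds six.
A \emph{cover} is a set of faces that includes all long faces and has exactly one member incident with each white vertex.
\end{definition}

A \emph{formula} is a connected plane cubic bipartite graph $\Phi$ whose vertices are \emph{variables} and \emph{clauses}.
It is \emph{satisfiable} if some set of \emph{true} variables contains exactly one neighbour of each clause.

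\begin{proposition}[Moore and Robson \cite{MR01}]\label{prop:mr}
Deciding whether a formula is satisfiable is \textsf{NP}-complete.
\end{proposition}

Connectivity is no restriction here.
The reduction in \cite{MR01} starts from planar monotone 1-in-3 satisfiability and preserves connectivity.
Variables $x,x'$ in different components of such an instance can be joined by the clauses $(x,u_1,u_2)$, $(u_2,u_3,u_4)$, $(u_4,u_5,x')$ on new variables, which can always be satisfied.

\begin{lemma}\label{lem:mosaic}
Given a formula $\Phi$, one can construct in polynomial time mosaics $B_1$ and $B_2$, each of which has a cover if and only if $\Phi$ is satisfiable, with the following properties.
\begin{enumerate}
\item In $B_1$, white vertices have degree three and black vertices have degree at most four. Twinning all white vertices gives a $3$-connected graph. For every cover, each black vertex is on at most one of its faces, and some black vertex is on none.
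\item Every cover of $B_2$ has at least two faces, and the union of their boundaries is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a plane graph $\Gamma$.
Place a vertex in each of the three angles at each vertex $v$ of $\Phi$, and join these three vertices into a triangle $T_v$.
Let $e$ be an edge of $\Phi$, traversed from a variable $x$ to a clause $\kappa$.
Let $a,b$ be the vertices in the angles at $x$ to the left and right of $e$, and let $c,d$ be those at $\kappa$ to the left and right of $e$.
Add two vertices $h,m$ and the edges that create the five triangular faces
\[abh,\qquad \overline{T}_e=bhm,\qquad hmc,\qquad bmd,\qquad T_e=mcd .\]
They fill the pentagon $ahcdb$, and we call their union the \emph{wire} of $e$.
Colour $abh$, $hmc$, $bmd$, and all triangles $T_\kappa$ of clauses white.
Then every edge of $\Gamma$ lies in exactly one white triangle.

The remaining faces of $\Gamma$ correspond to the faces of $\Phi$, and we call them \emph{gaps}.
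Their boundaries consist of the paths $ahc$ and $bd$.
Every vertex other than the vertices $m$ occurs exactly once on exactly one gap, so each gap is bounded by a cycle of length at least six.
Two wires share at most one vertex, and only if their edges share an endpoint.
As $\Phi$ is bipartite, a triangle of $\Gamma$ that does not lie in one wire is therefore some $T_v$.
The only triangles in a wire are the five listed.
Hence $\Gamma$ is simple and all its triangles are faces.

In each gap, bounded by $p_1\dots p_\ell$, add vertices $q_1,\dots,q_\ell$, and join $q_j$ to $p_j$ and $p_{j+1}$, with indices modulo $\ell$.
To obtain $\Gamma_1$, also add the cycle $q_1\dots q_\ell$ and colour the triangles $p_jq_{j-1}q_j$ white.
To obtain $\Gamma_2$, add nothing more, and regard each edge $q_jp_j$ and $q_jp_{j+1}$ as a white element of its own.
Let $B_i$ be the plane incidence graph between the vertices of $\Gamma_i$, which are black, and its white triangles and white edges.

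The faces of $B_i$ correspond to the non-white faces of $\Gamma_i$ and are twice as long.
They are bounded by cycles, so $B_i$ is $2$-connected.
Every edge of $\Gamma_i$ belongs to exactly one white element, so $B_i$ has no $4$-cycle.
All triangles of $\Gamma_i$ are faces, so all $6$-cycles of $B_i$ are faces.
Thus $B_i$ is a mosaic, with one long face in each gap.

The long face in a gap is incident with all white elements added in that gap.
Hence a cover contains none of the faces $p_jp_{j+1}q_j$.
The other white elements impose exactly these conditions on a cover:
\begin{itemize}
\item for each edge $e=x\kappa$, it contains exactly one of $T_x,\overline T_e$ and exactly one of $\overline T_e,T_e$;
\item for each clause $\kappa$, it contains $T_e$ for exactly one edge $e$ at $\kappa$.
\end{itemize}
So covers correspond to satisfying assignments, where $x$ is true if $T_x$ is in the cover.

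Consider $B_1$.
The degree bounds can be read off from the construction.
The faces that can belong to a cover are, at a vertex in an angle at $x$, only $T_x$ and one $\overline T_e$; at $h$ only $\overline T_e$; at $m$ only $\overline T_e$ and $T_e$; at a vertex in an angle at a clause only two faces $T_e,T_{e'}$; and at $q_j$ only the long face.
In each case a cover contains at most one of them.
If $x$ is true, then the vertices $h$ of its wires are on no face of the cover.

Any two faces of $\Gamma_1$ meet in at most a vertex or an edge, so $\Gamma_1$ is $3$-connected.
Twin all white vertices of $B_1$ and delete at most two vertices.
Unless these are twins, every edge of $\Gamma_1$ between remaining black vertices is still represented by a path of length two.
If they are twins, then each edge of their triangle has a detour around the face on its other side.
So the remaining black vertices are connected to each other, and every remaining white vertex is adjacent to one of them.

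Consider $B_2$.
Every vertex of a gap lies on the long face in that gap, so each face of a cover meets a long face.
For each edge $e$, the cover contains $\overline T_e$ or $T_e$, and both meet the gaps on the two sides of $e$.
Since the dual of $\Phi$ is connected, the second statement follows.
\end{proof}

\subsection{Twin walls}

\begin{lemma}\label{lem:twinhard}
Let $G_1$ be obtained from $B_1$ by twinning all white vertices, and let $g_1=2-|X|+\frac53|Y|$.
If $\eg(G_1)\le g_1$, then $B_1$ has a cover. If $B_1$ has a cover, then $\nog(G_1)\le g_1$.
\end{lemma}

\begin{proof}
The graph $G_1$ has $|X|+2|Y|$ vertices and $6|Y|$ edges.
So an embedding has Euler genus at most $g_1$ exactly if it has at least $\frac73|Y|$ faces.

Fix an embedding.
Since $G_1$ is bipartite and has no vertex of degree one, its faces of length at most six are cycles.
Since $B_1$ has no $4$-cycle, every $4$-cycle of $G_1$ has the form $ayby'$ for twins $y,y'$, and every $6$-cycle projects to a $6$-cycle of $B_1$, hence to a face of $B_1$.

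Each pair $y,y'$ lies on at most one $4$-face.
Indeed, two such faces with the same black vertices would close the link of $y$ after two edges.
Two with different black vertices share one black vertex, and would close its link after two edges.
Both are impossible, as all degrees are at least three.
So the number $t$ of $4$-faces is at most $|Y|$, and the number of all faces is at most
\[t+\frac{12|Y|-4t}{6}=2|Y|+\frac t3\le\frac73|Y| .\]

Suppose equality holds.
Then every pair of twins lies on a $4$-face, and all other faces are $6$-cycles.
Let $S$ consist of the faces of $B_1$ that are not projections of such $6$-faces.
It includes all long faces.
Let $ayby'$ be the $4$-face at $y$.
It uses the corners between $a$ and $b$ at both $y$ and $y'$, so the face of $B_1$ that contains the path $ayb$ belongs to $S$.
The other two corners at $y$ lie on $6$-faces, so the other two faces of $B_1$ at $y$ do not belong to $S$.
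Thus $S$ is a cover.

Conversely, let $S$ be a cover.
We describe an embedding by listing its faces.
For each white vertex $y$, let $ayb$ lie on the face of $S$ at $y$, and take the face $ayby'$.
For each face $F\notin S$, we split the twelve edges of $G_1$ over its boundary into two $6$-cycles, the \emph{lifts} of $F$.
To this end, each of the three paths $yvw$ on $F$ with $v$ black is declared \emph{straight}, giving $yvw$ and $y'vw'$, or \emph{crossed}, giving $yvw'$ and $y'vw$.
We get two $6$-cycles when an even number of the three are crossed.

Every edge is now on two faces, and the link of each white vertex is a single cycle.
If a black vertex $v$ is on a face of $S$, its link consists of two parallel paths joined at both ends by $4$-faces, so it is a single cycle whatever we declare.
If $v$ is on no face of $S$, its link is a double cover of its link in $B_1$, and is a single cycle when an odd number of the paths through $v$ are crossed.
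Make the declarations at these vertices first.
Every face $F\notin S$ shares an edge with a face of $S$, namely with the one at any white vertex of $F$.
So $F$ has a black vertex at which we are still free to choose, and we use it to correct the parity of $F$.
The result is an embedding with $|Y|$ faces of length four and all others of length six.
It has Euler genus $g_1$.

Suppose it is orientable, and orient its faces consistently.
Call a lift \emph{positive} if it projects to a clockwise face of $B_1$.
Let $F\notin S$ share the edge $ay$ with a face of $S$.
The $4$-face at $y$ traverses $ay$ and $ay'$ in opposite directions, so exactly one lift of $F$ is positive.
On the other hand, lifts of two different faces that share an edge have the same sign.
At a black vertex on no face of $S$, the link passes through both lifts of every incident face and through no $4$-face.
This is a contradiction, so the embedding is non-orientable.
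\end{proof}

\subsection{Apex grids}

\begin{lemma}\label{lem:apexhard}
Let $B_2$ have $e$ edges and $f_0$ faces, and let $g_2=f_0-\frac13(e-|Y|)-1$.
Let $G_2$ be obtained from $B_2$ by adding a vertex $z$ adjacent to all white vertices.
If $\eg(G_2)\le g_2$, then $B_2$ has a cover. If $B_2$ has a cover, then $\nog(G_2)\le g_2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an embedding of $G_2$, and let $\Pi'$ be the induced embedding of $B_2$.
If $\Pi'$ has $f$ faces, then $\eg(\Pi')=f_0-f$.
Suppose the edges at $z$ enter $r$ faces of $\Pi'$, of total length $\Lambda$.
These faces visit all white vertices, so $\Lambda\ge2|Y|$.
All other faces have length at least six, so $f\le r+(2e-\Lambda)/6$.
If we keep one edge at $z$ for each of the $r$ faces, these faces merge into one.
Hence
\[\eg(\Pi)\ \ge\ \eg(\Pi')+2(r-1)\ \ge\ f_0-\tfrac13(e-|Y|)+r-2\ \ge\ g_2 .\]
If equality holds, then one face of $\Pi'$ visits every white vertex exactly once, and all the others are $6$-cycles, hence faces of $B_2$.
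At each white vertex, all corners but one lie on these $6$-cycles.
So the faces of $B_2$ that are not among them form a cover.

Conversely, let $S$ be a cover.
Its faces have total length $2|Y|$, and the other faces have length six.
Thus $f_0-|S|=\frac13(e-|Y|)$, that is, $g_2=|S|-1$.
Order $S$ so that each face after the first shares a vertex $v$ with an earlier one.
For each of them in turn, reverse the order of the edges at $v$ that lie between the two faces, by passing these edges through a new crosscap.
This merges the two faces and affects no other.
We end in the sphere with $|S|-1$ crosscaps, where one face contains all white vertices.
We place $z$ in this face.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Both problems are in \textsf{NP}.
By Lemmas~\ref{lem:mosaic}, \ref{lem:twinhard}, and~\ref{lem:apexhard}, each of the inequalities $\eg(G_i)\le g_i$ and $\nog(G_i)\le g_i$ is equivalent to the satisfiability of $\Phi$.
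The graph $G_1$ is $3$-connected and has maximum degree at most eight.
By Observation~\ref{obs:universal}, it is $K_5$-minor-free and is a minor of a twin wall.

Suppress the black vertices of degree two in $G_2$.
This changes neither parameter and leaves a simple apex graph, which is a minor of an apex grid.
This graph is $3$-connected.
Indeed, deleting $z$ and one more vertex leaves it connected because $B_2$ is $2$-connected.
After deleting two vertices other than $z$, every remaining vertex is still within distance two of $z$.
\end{proof}

\section{Embeddings along a tree-decomposition}\label{sec:tw}

We turn to the algorithm, beginning with graphs of small treewidth.

\begin{theorem}\label{thm:tw}
Given a connected $n$-vertex graph $G$ with a tree-decomposition of width $k$, one can compute $\eg(G)$ and $\nog(G)$ in time $2^{\Ocal(k^2\log k)}n^{\Ocal(1)}$.
\end{theorem}

For $A\subseteq E(G)$, let $\partial A$ be the set of vertices incident both with an edge in $A$ and with an edge outside $A$.
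The tree-decomposition yields a rooted binary tree $T$ whose leaves are the edges of $G$, such that the set $A$ of leaves below any node has $|\partial A|\le k+1$.
Let $\mathcal{L}$ be the family of these sets for all nodes other than the root.
A corner is \emph{$A$-mixed} if exactly one of its flags belongs to an edge of $A$.
We show that few mixed corners suffice, simultaneously for all sets in $\mathcal{L}$.

\begin{lemma}\label{lem:mixed}
There is a minimum embedding of $G$ with at most $16|\partial A|^2$ corners that are $A$-mixed, for every $A\in\mathcal{L}$.
If some minimum embedding is non-orientable, then this one can be chosen non-orientable.
\end{lemma}

\begin{proof}
Among the minimum embeddings, or the non-orientable ones if there are any, choose $\Pi$ to minimise the sum $\Psi$, over all $A\in\mathcal{L}$, of the number of $A$-mixed corners.
A corner contributes to $\Psi$ the distance in $T$ between the edges of its two flags.
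Fix $A\in\mathcal{L}$, and say \emph{mixed} for $A$-mixed.

We first note that \textsl{re-pairing the flags of some mixed corners so that fewer of them are mixed decreases $\Psi$.}
For a flag $p$, let $h(p)$ be the distance in $T$ from its edge to the midpoint of the edge of $T$ above $A$.
A mixed corner $\{p,q\}$ contributes exactly $h(p)+h(q)$, and any other corner contributes less.
This proves the assertion.

If $\Pi$ is non-orientable, fix a one-sided cycle $Q$.
At a vertex of $Q$, the two edges of $Q$ divide the link into two arcs.
At any other vertex, regard the link as a single arc.
Orient every link.
The \emph{type} of a mixed corner records its vertex, its arc, and whether the link enters or leaves $A$ there.
There are at most four types at each vertex.

A \emph{strand} is a maximal subpath of a face that consists of flags of $A$ and is not the whole face.
Each strand ends in two mixed corners, and each mixed corner is an end of exactly one strand.

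\medskip\noindent\textbf{Claim 1.} \textit{For distinct vertices $x$ and $y$, at most $16$ strands have one end at $x$ and the other at $y$.}

\smallskip
Otherwise two of them have ends of the same type at $x$ and ends of the same type at $y$.
Switch their two corners at $x$ so that the two flags of $A$ are paired, and do the same at $y$.
Because the types agree, each switch reverses a segment of one arc.
So the links remain cycles and $Q$ remains one-sided.
The two strands lay on at most two faces.
They now form one face together, and the rest of those faces forms at least one more.
The new embedding is therefore minimum and has smaller $\Psi$, a contradiction.

\medskip\noindent\textbf{Claim 2.} \textit{If a strand has both ends at $x$, then $x$ has no other mixed corner.}

\smallskip
Switch the two end corners so that the strand closes up.
This increases the number of faces by one.
As $\Pi$ is minimum, the link of $x$ must have fallen apart into two cycles, each containing one of the two new corners.
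Suppose there is a third mixed corner.
Switch it with the new corner in the cycle that does not contain it.
Either way of doing so restores a single link and loses at most one face.
Of the three mixed corners, only one remains.

If $Q$ has two edges at $x$ that lay in different cycles, then the two ways give different parities for the distance between two fixed flags of these edges.
So one of them keeps $Q$ one-sided.
Otherwise both do, since we only moved a segment with an even number of flags.
Again we have contradicted the choice of $\Pi$.

\medskip
By the two claims, there are at most $16\binom{|\partial A|}{2}+|\partial A|\le 8|\partial A|^2$ strands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
A \emph{partial embedding} of $A\in\mathcal{L}\cup\{E(G)\}$ is a set of disjoint corners on the flags of $A$ with the following properties.
At each vertex of $\partial A$ the corners and ends form paths, at every other vertex incident with $A$ they form a single cycle, and at most $16(k+1)^2$ flags are \emph{open}, that is, in no corner.

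Number the open flags.
The \emph{signature} of the partial embedding records, for each number, the vertex of that flag, the other end of its link path, and the other end of its face path.
It also records whether the partial flag graph is bipartite.
If so, it records which open flags lie in the same component, and which of these lie in the same colour class.
There are $2^{\Ocal(k^2\log k)}$ signatures.
For each, we compute the largest number of closed faces in a partial embedding with that signature.

This is trivial at the leaves.
If $A$ has children $A_1,A_2$, we try all pairs of signatures and all $2^{\Ocal(k^2\log k)}$ ways of pairing open flags of $A_1$ with open flags of $A_2$ at common vertices.
These data determine whether we obtain a partial embedding of $A$, its signature, and the number of newly closed faces.

At the root we find only embeddings of $G$, and the embedding of Lemma~\ref{lem:mixed} is among those considered.
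So we obtain $\eg(G)$ and learn whether some minimum embedding is non-orientable.
This determines $\nog(G)$.
\end{proof}

\section{Irrelevant parts of a plane patch}\label{sec:irr}

Treewidth has to be reduced to a polynomial in $\log g$ before Theorem~\ref{thm:tw} is of use.
This section provides the reduction rule.

The \emph{radial graph} of a $3$-connected plane graph $D$ is the plane bipartite incidence graph of its vertices and faces.
We call its vertices \emph{nodes}.
All its faces are quadrilaterals.
Every distance in this section is measured in the radial graph.

\begin{definition}[Patch]
A \emph{patch} of $G$ is a pair $(D,o)$, where $D$ is a $3$-connected plane graph with a vertex $o$, the graph $D-o$ is a subgraph of $G$, and every vertex of $D-o$ that is not adjacent to $o$ has the same neighbours in $D$ and in $G$.
The \emph{depth} of a set $Z\subseteq V(D-o)$ is its distance from $o$.
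\end{definition}

\begin{theorem}\label{thm:irr}
There is a constant $c$ with the following property.
Let $(D,o)$ be a patch of $G$, let $Z\subseteq V(D-o)$ be connected in $D$, and let $g=\eg(G-Z)$.
If $Z$ has depth at least $c\log(g+2)$, then $\eg(G)=g$.
Moreover, if $G-Z$ has a non-orientable minimum embedding, then so does $G$.
\end{theorem}

\begin{proof}
Fix a minimum embedding $\Pi$ of $G-Z$, non-orientable if possible.
The \emph{level} of a node is its distance from $Z$.
Let $d$ be the level of $o$.

\paragraph{Good and bad faces.}
Let $F$ be a face of $D$ with level in $[5,d-5]$.
It is \emph{good} if its boundary is a face of $\Pi$, and \emph{bad} otherwise.
A vertex with level in $[6,d-6]$ is \emph{good} if all its faces are good, and \emph{bad} otherwise.
A good vertex has the same link in $\Pi$ as in $D$.

Let $N(F)$ be the union of the boundaries of all faces that share a vertex with $F$.
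Its vertices are within distance three of $F$, so $N(F)$ is a subgraph of $G-Z$.
It contains all edges of $G$ incident with $F$.
Since $D$ is $3$-connected, the boundary of $F$ is an induced cycle, and each face meeting $F$ does so in a vertex or an edge.
Going around $F$, we see that $N(F)-V(F)$ is connected.
Hence $F$ is a face in every embedding of $N(F)$ in the sphere.
Therefore, if $F$ is bad, $\Pi$ induces an embedding of positive Euler genus on $N(F)$.

Let $P$ be a maximal set of bad faces at pairwise distance at least eight.
The graphs $N(F)$ with $F\in P$ are disjoint, so $|P|\le g$ by (E1).
Every bad vertex is within distance seven of $P$.
Let $p(i)$ be the number of members of $P$ of level at most $i$.
For $20\le j\le d-21$, let $P_j$ be the set of members of $P$ with level in $[j-7,j+8]$.

\medskip\noindent\textbf{Claim 1.} \textit{The radial graph has a cycle $N$ that separates $Z$ from $o$, has all its levels in $[j-14,j+15]$, and contains at most $15|P_j|$ bad vertices.}

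\smallskip
Fix an arc from a vertex of $Z$ to $o$, in general position.
Call a closed walk \emph{essential} if it crosses this arc an odd number of times.
Consider the union of the quadrilaterals that have a node of level less than $j$.
It contains $Z$ in its interior and avoids $o$, and its boundary has only nodes of levels $j$ and $j+1$.
So there is an essential cycle on these two levels.
Call its nodes \emph{old}.

We modify this closed walk once for each $F\in P_j$.
If no old node is within distance seven of $F$, we do nothing.
Otherwise we cut the walk at all such old nodes, and fix a shortest path from each of them to $F$.
Close up each piece by the paths from its two ends.
The resulting closed walks sum to the current walk modulo two, so one of them is essential.
We continue with this one, and no longer call the at most $15$ nodes on its two added paths old.

In the end no old node is within distance seven of $P$, so the old vertices are good.
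At most $15|P_j|$ nodes are not old, and they have levels in $[j-14,j+15]$.
Let $N$ be an essential cycle contained in the final walk.
All nodes of level less than $j-14$ lie on the same side of $N$, because $Z$ is connected.
We call this side the \emph{inside}.

\medskip\noindent\textbf{Claim 2.} \textit{We have $\eg(G)\le g-p(j-18)+60|P_j|$. If $P_j=\emptyset$, then the conclusions of the theorem hold.}

\smallskip
Write $N=x_1F_1x_2F_2\dots x_\ell F_\ell$, and let $b\le15|P_j|$ be the number of its bad vertices.
Let $G_{\rm in}$ be the part of $D$ drawn in the closed disk bounded by $N$ that contains $Z$.
Let $G_{\rm out}$ be obtained from $G$ by deleting the vertices and edges strictly inside $N$.
No neighbour of $o$ lies in $G_{\rm in}$.
Hence $G=G_{\rm in}\cup G_{\rm out}$, and the two graphs meet exactly in $x_1,\dots,x_\ell$.
Let $a_i$ be a new edge from $x_i$ to $x_{i+1}$.
We embed $G_{\rm out}+a_1+\dots+a_\ell$ so that the new edges bound a face.

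For each good $F_i$, draw $a_i$ in the face $F_i$ of $\Pi$.
The side of $a_i$ facing the part of $F_i$ inside $N$ is its \emph{inner side}.
Now delete all vertices and edges strictly inside $N$.
What remains is disjoint from $N(F)$ for every $F\in P$ of level at most $j-18$.
By (E1), its Euler genus is at most $g-p(j-18)$.
At each good vertex $x_i$, the inner sides of $a_{i-1}$ and $a_i$ form a corner.

If $F_i$ is bad, then so is $x_i$.
Thus at most $b$ of the edges $a_i$ are missing.
Insert them anywhere, calling either side inner.
Then, at each bad vertex $x_i$, move the end of $a_i$ so that the inner sides of $a_{i-1}$ and $a_i$ form a corner.
By (E1), all this costs at most $4b$.
The inner sides now form a face.
We draw $G_{\rm in}$ in it and delete the new edges, which proves the inequality.

If $P_j=\emptyset$, then $b=0$, and no step above increases the Euler genus.
Since $\eg(G)\ge g$, no step decreases it either.
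By (E2), the resulting embedding is non-orientable if $\Pi$ is.

\medskip
It remains to find $j$ with $P_j=\emptyset$.
Suppose there is none.
From Claim~2 and $\eg(G)\ge g$ we get $60|P_j|\ge p(j-18)$, and so $61|P_j|\ge p(j-18)+1$.
As $p(j+8)\ge p(j-18)+|P_j|$, it follows that
\[p(j+8)+1\ \ge\ \tfrac{62}{61}\,\bigl(p(j-18)+1\bigr)\qquad\text{for }20\le j\le d-21 .\]
Applying this for $j=20,46,72,\dots$ gives $(62/61)^{(d-41)/26}\le |P|+1\le g+1$.
This is impossible if $c$ is large enough.
\end{proof}

\section{From walls to patches}\label{sec:patch}

We now use the two excluded families to find a patch.
The twin walls arise from the following result.

\begin{proposition}[Asano, Nishizeki, and Seymour \cite{ANS84}]\label{prop:tripod}
Let $J$ be a $3$-connected non-planar graph, and let $z$ be a vertex with exactly three neighbours.
Then $J-z$ contains five disjoint connected subgraphs, three of which contain one neighbour of $z$ each, while each of the other two is adjacent to all of those three.
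\end{proposition}

The theorem in \cite{ANS84} states that every triangle of a $3$-connected non-graphic matroid lies in a minor isomorphic to $U_{2,4}$, $F_7$, or $M^*(K_{3,3})$.
The proposition is the case of the bond matroid of $J$ and the three edges at $z$.

Let $G$ be $3$-connected, let $C$ be a cycle of $G$, and let $Y$ be the vertex set of a component of $G-V(C)$.
Let $D(C,Y)$ consist of $C$, all edges with an endpoint in $Y$, and a new vertex $o$ adjacent to all vertices of $C$.

\begin{observation}\label{obs:conn}
The graph $D(C,Y)$ is $3$-connected, so it forms a patch with $o$ whenever it is planar.
The graph $G/Y$, obtained by contracting $Y$ to one vertex, is also $3$-connected.
\end{observation}

\begin{proof}
After deleting at most two vertices of $D(C,Y)$, the wheel on $C$ and $o$ remains connected.
Any other component would lie in $Y$, and would be cut off in $G$ by at most two vertices.

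A separator of $G/Y$ with at most two vertices must contain the contracted vertex, say together with $v$.
All neighbours of $Y$ lie on $C$.
So a component that avoids $C-v$ would be cut off in $G$ by $v$ alone.
\end{proof}

\begin{lemma}\label{lem:patch}
For every $k$ there is $c_k$ such that the following holds for all $r\ge1$.
Let $G$ be a $3$-connected graph with neither $\Pyr_k$ nor $\Twin_k$ as a minor, and let $W_0$ be a $c_kr$-wall in $G$.
Then there are rectangles $C,C'$ of $W_0$, and components $Y$ of $G-V(C)$ and $Z$ of $G-V(C')$, such that $D(C,Y)$ is planar, $Z\subseteq Y$, $|Z|\ge2$, and $Z$ has depth at least $r$ in $(D(C,Y),o)$.
\end{lemma}

\begin{proof}
The graph $G$ has no $K_t$-minor for $t=k^2+1$.
Put $a=12288t^{24}$, $s_i=(6k)^i(r+4)$, and $m=2s_{a+1}+5$.
For suitable $c_k$, Proposition~\ref{prop:flat} gives a set $A$ with $|A|\le a$ and an $m$-subwall $W$ that is flat in $G-A$.

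\paragraph{Bridges are local.}
Partition $V(W)$ into connected sets $X_{i,j}$, where $X_{i,j}$ consists of the intersection of row $i$ and column $j$, together with the interiors of the segments leading to the next column and to the next row.
Contracting these sets gives the $(m\times m)$-grid.
We call $(i,j)$ the \emph{position} of the vertices in $X_{i,j}$, and compare positions in the maximum norm.

Suppose a $W$-path in $G-A$ joins positions $(i,j)$ and $(i',j')$, where $1<i,j<m$.
We claim that they are at distance at most one.
Otherwise we may assume, by the symmetry of the grid, that $i'\ge i+2$ and $j'\ge j$.
Go from $(1,1)$ to $(i,j)$ within $[1,i]\times[1,j]$, follow the $W$-path, and continue to $(m,m)$ within $[i',m]\times[j',m]$.
A second path goes from $(1,m)$ down column $m$, along row $i+1$, and down column $1$ to $(m,1)$.
The two paths are disjoint, contrary to Proposition~\ref{prop:flat}.

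A \emph{bridge} is an edge of $G-A$ outside $W$ with both endpoints in $W$, or a component of $G-A-V(W)$ together with its edges to $W$.
Its vertices in $W$ are its \emph{attachments}.
By the claim, if a bridge has an attachment at a position $(i,j)$ with $1<i,j<m$, then all its attachments are within distance one of that position.

For a position $x=(i,j)$, let $C_s(x)$ be the rectangle given by rows $i\pm s$ and columns $j\pm s$.
The \emph{square} $W_s(x)$ is the subwall it bounds.
The \emph{content} of a square is its union with all bridges attached to it.
Inside a square of radius $6ks$, with $s\ge2$, we can place a $(k\times2k)$-array of squares of radius $s$ whose centres are $2s+4$ apart.
Their contents are pairwise disjoint.
Neighbouring squares are joined by a segment of their central row or column, which meets no third content.

\paragraph{Avoiding the apex vertices.}
Start with the square of radius $s_{a+1}$ in the middle of $W$, and let $v\in A$.
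If $v$ had a neighbour in the content of every square of the array, we could contract these contents and the joining segments to obtain $\Pyr_k$.
So we may pass to a square of the array whose content has no neighbour of $v$.
Repeating this for all of $A$, we reach a square of radius $s_1$ whose content has no neighbour in $A$.
We work inside it from now on.

\paragraph{Avoiding the twins.}
Put $s=s_0$, and index the array of squares of radius $s$ by the vertices of the $(k\times2k)$-grid, which contains the elementary $k$-wall.
Let $x$ be the centre of a square whose index has degree three in that wall.
Let $J_x$ be the union of $W_s(x)$ and all bridges that have an attachment strictly inside $C_{s-2}(x)$.
All attachments of these bridges lie strictly inside $C_s(x)$.
The three edges at the index determine three joining segments.
Obtain $J_x^+$ from $J_x$ by adding a vertex $z$ adjacent to the three vertices at which these segments leave $W_s(x)$.

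We claim that $J_x^+$ is a subdivision of a $3$-connected graph.
This is true for the graph $W^+$ formed by $W_s(x)$ and $z$.
Delete at most two vertices from $J_x^+$, and consider a component $K$ that contains no branch vertex of $W^+$.
If $K$ avoids $W^+$, then it lies in a bridge and is cut off in $G$ as well, which is impossible.
So $K$ meets $W^+$ in the interior of one subdivided edge, and both deleted vertices lie on that subdivided edge.
If a bridge of $J_x$ is attached to $K$, then all its attachments lie on this subdivided edge, and one of them is strictly inside $C_{s-2}(x)$.
Then the whole interior of the subdivided edge is strictly inside $C_{s-2}(x)$.
So all edges of $G$ incident with $K$ belong to $J_x$, and again $K$ is cut off in $G$.
Thus $K$ is a path of vertices of degree two, not strictly inside $C_{s-2}(x)$.
No bridge of $J_x$ is parallel to such a path, and the claim follows.

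Suppose that all graphs $J_x^+$ are non-planar.
Apply Proposition~\ref{prop:tripod} to each of them, after suppressing vertices of degree two.
In each $J_x$, let the two subgraphs that avoid the neighbours of $z$ represent a branch vertex of the elementary wall and its twin.
Merge each of the other three subgraphs with the joining segment that it meets.
For an index of degree two, contract its square to a vertex.
The joining segments now represent the subdivision vertices, and we have found $\Twin_k$ as a minor.
Hence some $J_x^+$ is planar.

\paragraph{The patch.}
For this $x$, let $C=C_{s-2}(x)$ and $C'=C_2(x)$.
Let $Y$ and $Z$ be the components of $G-V(C)$ and $G-V(C')$ that contain $C_1(x)$.
In a plane drawing of $J_x^+$, the graph $W^+$ has its unique embedding.
So no bridge of $J_x$ has attachments both strictly inside and strictly outside $C$.
It follows that $Y$ and all edges incident with it belong to $J_x$ and are drawn on one side of $C$.
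Thus $D(C,Y)$ is planar.
The $s-3>r$ disjoint cycles $C_2(x),\dots,C_{s-2}(x)$ all separate $Z$ from $o$, and a path from $Z$ to $o$ in the radial graph meets each of them.
So $Z$ has depth at least $r$.
Finally, $C$ and $C'$ are rectangles of $W_0$, since $W$ is a subwall of $W_0$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Choose $k$ such that $\mathcal{G}$ contains neither $\Pyr_k$ nor $\Twin_k$.
For an integer $g\ge0$ we describe a procedure that either computes $\eg(G)$ and $\nog(G)$ or reports that $\eg(G)>g$.
Let $r=\lceil c\log(g+2)\rceil$, where $c$ is the constant of Theorem~\ref{thm:irr}.

Apply Proposition~\ref{prop:wall} with $m=c_kr$.
If it returns a wall, try all pairs of rectangles of this wall and all choices of the two components, until the conclusion of Lemma~\ref{lem:patch} is met.
This takes polynomial time.
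Replace $G$ by $G/Z$ and repeat.
The new graph is smaller, belongs to $\mathcal{G}$, and is $3$-connected by Observation~\ref{obs:conn}.
After fewer than $n$ rounds we obtain a tree-decomposition of width $\Ocal(r^{10})$, and we apply Theorem~\ref{thm:tw}.
If the resulting Euler genus exceeds $g$, we report that $\eg(G)>g$.
Otherwise we return the two values found.

The report is correct, since the final graph is a minor of the input.
To justify the other outcome, consider one round and suppose that $\eg(G/Z)\le g$.
The graph $G-Z$ is a connected subgraph of $G/Z$, so $\eg(G-Z)\le g$ and Theorem~\ref{thm:irr} applies.
It gives $\eg(G)=\eg(G-Z)$, and it shows that $G$ has a non-orientable minimum embedding if $G-Z$ has one.
Hence also $\nog(G)=\nog(G-Z)$.
As $G/Z$ lies between $G-Z$ and $G$ in the minor order, it has the same two values.
Going backwards through the rounds, we see that the returned values are those of the input.

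The procedure runs in time $2^{\poly(\log(g+2))}n^{\Ocal(1)}$.
We call it for $g=0,1,2,\dots$ until it returns the two values, which it does for $g=\eg(G)$.
\end{proof}

\end{document}
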